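\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\con}{con}

\title{Lattice Laws for Lattices of Regions of Simplicial Hyperplane Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lattices of regions of finite Weyl groupoids are congruence uniform.
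By a theorem of Day, congruence uniformity alone implies no nontrivial lattice identity.

In this article, we show that one nontrivial identity nevertheless holds in the lattices of regions of all finite Weyl groupoids, of all finite Coxeter groups, and of all simplicial arrangements of rank at most~$8$.
This extends a theorem of Santocanale and Wehrung on permutohedra.
Then, we prove that lattices of regions of restrictions of a simplicial arrangement are sublattices, so that congruence normality passes to restrictions.
We also show that a polygonal lattice is semidistributive exactly when it avoids a single seven-element sublattice.
The last two results address questions of Cuntz, Elia and Labb\'e.
\end{abstract}

\maketitle

\section{Introduction}

Gr\"unbaum's catalogue of simplicial arrangements of rank~$3$ consists of three infinite families and a list of sporadic examples \cite{Gru09}.
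The list is still growing: Silva recently found a sporadic arrangement with $51$ lines \cite{Sil26}.
Whether it is finite remains open, although Panov and Tahar proved finiteness under a linear bound on the number of double points \cite{PT24}.
The present article does not settle this problem.
It treats a more modest question raised by the work of Cuntz, Elia and Labb\'e \cite{CEL}:
\emph{which laws do the lattices attached to simplicial arrangements obey?}

A simplicial arrangement with a chosen base region gives rise to a lattice of regions \cite{BEZ90}, which is semidistributive and polygonal \cite{Rea16}.
For a finite Coxeter group this lattice is the weak order, and it is congruence uniform \cite{CLM04}.
Cuntz, Elia and Labb\'e extended the latter result to finite Weyl groupoids, and determined by computer the catalogued arrangements for which it holds \cite{CEL}.

None of these properties is an identity.
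In fact, an identity valid in all finite congruence uniform lattices is valid in all lattices \cite{Day77}.
Santocanale and Wehrung discovered that the weak orders of the symmetric groups do satisfy a common nontrivial identity \cite{SW18}.
Their theorem covers type~$B$ as well, since those weak orders are sublattices of weak orders of type~$A$.
To our knowledge, no such identity was known for type~$D$, and hence none for finite Coxeter groups or finite Weyl groupoids as a class.

In this article, we give an identity that holds in all of these lattices, whatever the rank and the base region (see Theorem~\ref{thm:identity} and Corollary~\ref{cor:weyl}).
It also holds for every simplicial arrangement of rank at most~$8$, catalogued or not.
It follows that some finite congruence uniform lattice is not a quotient of a sublattice of any of them (see Corollary~\ref{cor:forbidden}).
The identity is built from that of Santocanale and Wehrung, which we use as a black box.
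The geometric input is that every lattice of regions of classical type maps onto a weak order of type~$A$ with distributive fibers.
The passage from there to an identity uses the idea behind products of lattice varieties \cite{GK85}.

We then prove that the lattice of regions of a restriction is a sublattice of a lattice of regions of the ambient arrangement (see Theorem~\ref{thm:restriction}).
For Coxeter groups, this is closely related to work of Brink and Howlett \cite{BH99} and of Dyer \cite{Dye11}.
It gives a proof without computation that the arrangement $\A(31,480)$ is congruence normal.
Such a proof is sought in \cite[Question~3]{CEL}, although ours goes through $H_4$ and not through duality with~$H_3$.

Finally, \cite[Question~1]{CEL} asks how polygonal and semidistributive lattices are related.
In general, semidistributivity is characterized by six forbidden sublattices \cite{DPR75}.
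We show that for polygonal lattices one of them suffices, and that the two semidistributive laws are equivalent (see Theorem~\ref{thm:polygonal}).
As a consequence, congruence normality and congruence uniformity coincide for all polygonal lattices (see Corollary~\ref{cor:polygonal}).

The article is structured as follows.
In Section~\ref{sec:prelim}, we collect the definitions and the results that we quote.
In Section~\ref{sec:flats}, we relate localizations to quotients and restrictions to sublattices.
In Section~\ref{sec:identity}, we construct the identity.
In Section~\ref{sec:polygonal}, we treat polygonal lattices and list some questions.

\section{Preliminaries}
\label{sec:prelim}

All lattices and arrangements are finite, and all arrangements are real and central.
We write $[n]:=\{1,\dots,n\}$, and $u\lessdot v$ when $v$ covers $u$.
In Section~\ref{ssec:lattices}, we review the lattice theory.
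In Sections~\ref{ssec:regions} and~\ref{ssec:classical}, we turn to posets of regions and to the classical arrangements.

\subsection{Congruences and identities}
\label{ssec:lattices}

For elements $x,y$ of a lattice $L$, let $\con(x,y)$ be the smallest congruence identifying them.
The congruences of $L$ form a distributive lattice, in which $\con(u,v)$ is join-irreducible whenever $u\lessdot v$.
We denote by $j_\bullet$ the lower cover of a join-irreducible element $j$, and by $m^\bullet$ the upper cover of a meet-irreducible element~$m$.

The lattice $L$ is \defn{congruence normal} if $j\le m$ implies $\con(j_\bullet,j)\ne\con(m,m^\bullet)$, for all join-irreducible $j$ and meet-irreducible $m$.
It is \defn{congruence uniform} if the maps $j\mapsto\con(j_\bullet,j)$ and $m\mapsto\con(m,m^\bullet)$ are injective.
It is \defn{meet-semidistributive} if $x\wedge y=x\wedge z$ implies $x\wedge(y\vee z)=x\wedge y$, \defn{join-semidistributive} if the dual law holds, and \defn{semidistributive} if both hold.
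A lattice identity is \defn{nontrivial} if it fails in some lattice.
Identities are preserved by products, sublattices and quotients.

\begin{theorem}[{\cite{Day77,Day79,Day94}, see also \cite[Chapter~II]{FJN95}}]
\label{thm:day}
\leavevmode
\begin{enumerate}[label=\roman*)]
\item A lattice is congruence uniform if and only if it is congruence normal and semidistributive.
\item Every sublattice of a congruence uniform lattice is congruence uniform.
\item Every nontrivial identity fails in some finite congruence uniform lattice.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~II]{SW18}}]
\label{thm:sw}
There is an identity that holds in the weak order of every symmetric group and fails in some finite lattice.
\end{theorem}

\begin{definition}[{\cite{Huh72}}]
Let $r\ge1$.
A lattice is \defn{$r$-distributive} if it satisfies
\begin{equation}
\label{eq:huhn}
x\wedge\bigvee_{i=0}^{r}y_i\;=\;\bigvee_{i=0}^{r}\Big(x\wedge\bigvee_{j\ne i}y_j\Big).
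\end{equation}
\end{definition}

Distributive lattices are $r$-distributive for every $r\geq 1$.
The lattice of subspaces of $\mathbb F_2^{\,r+1}$ is not $r$-distributive: take for the $y_i$ the coordinate axes and for $x$ the line through $(1,\dots,1)$.

\subsection{Posets of regions}
\label{ssec:regions}

Let $\A$ be a hyperplane arrangement in $\R^d$ with a base region $B$.
Regions and their faces are closed cones.
For a region $R$, let $\Sep_B(R)$ be the set of hyperplanes separating $R$ from $B$.
The \defn{poset of regions} $P_B(\A)$ orders the regions by inclusion of these sets.
Its cover relations are the pairs of regions sharing a facet.
A \defn{wall} of $R$ is a hyperplane spanned by a facet of $R$.
The arrangement is \defn{simplicial} if the walls of each region have linearly independent normals.
It is \defn{congruence normal} if $P_B(\A)$ is a congruence normal lattice for every~$B$.

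\begin{lemma}[{\cite[Theorem~3.4]{BEZ90}, \cite[Proposition~9-3.3 and Theorem~9-3.8]{Rea16}}]
\label{lem:bez}
If $\A$ is simplicial, then $P_B(\A)$ is a semidistributive lattice for every base region $B$.
\end{lemma}

Let $X$ be a \defn{flat}, that is, an intersection of hyperplanes of $\A$.
The \defn{localization} and the \defn{restriction} of $\A$ at $X$ are
\[
\A_X:=\{H\in\A~:~H\supseteq X\}\qquad\text{and}\qquad \A^X:=\{H\cap X~:~H\in\A\setminus\A_X\}.
\]
The regions of $\A^X$ are the faces of $\A$ that span $X$.
In particular, $\A^X$ is simplicial when $\A$ is.

Given a face $F$ spanning $X$ and a region $R$, let $F\circ R$ be the region containing $\x+\varepsilon\y$, where $\x$ lies in the relative interior of $F$, $\y$ lies in the interior of $R$, and $\varepsilon>0$ is small.
This region has $F$ as a face.
It lies on the same side as $R$ of every hyperplane of $\A_X$, and on the same side as $F$ of every other hyperplane.

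\subsection{Classical arrangements}
\label{ssec:classical}

The \defn{braid arrangement} in $\R^n$ consists of the hyperplanes $x_i=x_j$.
All of its posets of regions are isomorphic to the weak order of the symmetric group.
For $n\ge2$ and $K\subseteq[n]$, let $\D_n^K$ consist of the hyperplanes
\[
x_i=x_j,\quad x_i=-x_j\quad(1\le i<j\le n),\qquad\text{and}\qquad x_k=0\quad(k\in K).
\]
The extreme cases $K=\varnothing$ and $K=[n]$ are the Coxeter arrangements of types $D_n$ and $B_n$.
An arrangement is \defn{classical} if its essentialization is linearly equivalent to that of a braid arrangement or of some $\D_n^K$.
Classical arrangements are simplicial, being restrictions of Coxeter arrangements.

\begin{theorem}[{\cite{CH15}, see also \cite{Cun11}}]
\label{thm:ch}
The arrangement of a finite Weyl groupoid is simplicial, and each of its irreducible factors is classical or has rank at most~$8$.
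\end{theorem}

The same holds for the arrangement of a finite Coxeter group, by the classification of these groups.

\section{Localizations and restrictions}
\label{sec:flats}

In Section~\ref{ssec:local}, we recall that a localization at a face of the base region yields a quotient lattice.
In Section~\ref{ssec:restrict}, we show that a restriction to such a face yields a sublattice.

\subsection{Localizations as quotients}
\label{ssec:local}

The following lemma is standard, and we include its short proof.

\begin{lemma}
\label{lem:local}
Let $\A$ be simplicial, let $F$ be a face of $B$ spanning the flat $X$, and let $\pi(R)$ be the region of $\A_X$ that contains a region $R$ of $\A$.
Then $\pi:P_B(\A)\to P_{\pi(B)}(\A_X)$ preserves joins and meets.
\end{lemma}

\begin{proof}
Let $Q$ be a region of $\A_X$, and choose a region $S\subseteq Q$ of $\A$.
The region $F\circ S$ has separating set $\Sep_{\pi(B)}(Q)$, and $(-F)\circ S$ has separating set $\Sep_{\pi(B)}(Q)\cup(\A\setminus\A_X)$.
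Therefore, for every region $R$,
\[
Q\le\pi(R)\iff F\circ S\le R,\qquad\qquad \pi(R)\le Q\iff R\le(-F)\circ S .
\]
The first equivalence shows that $\pi$ preserves meets, and the second that it preserves joins.
\end{proof}

\subsection{Restrictions as sublattices}
\label{ssec:restrict}

We use a local criterion, proved by the induction of \cite[Lemma~2.1]{BEZ90}.

\begin{lemma}
\label{lem:localjoin}
Let $\varphi:L\to L'$ be an order-preserving map between lattices.
If $\varphi(x\vee y)=\varphi(x)\vee\varphi(y)$ whenever $x$ and $y$ cover a common element, then this equality holds for all $x,y\in L$.
\end{lemma}

\begin{proof}
We use downward induction on $z=x\wedge y$, and may assume that $x$ and $y$ are incomparable.
Choose $z\lessdot x'\le x$ and $z\lessdot y'\le y$, and set $w=x'\vee y'$.
By hypothesis, $\varphi(w)\le\varphi(x)\vee\varphi(y)$.
Both $x\wedge w$ and $(x\vee w)\wedge y$ are strictly greater than $z$.
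Since $x\vee y=(x\vee w)\vee y$, induction gives
\[
\varphi(x\vee y)=\varphi(x\vee w)\vee\varphi(y)=\varphi(x)\vee\varphi(w)\vee\varphi(y)=\varphi(x)\vee\varphi(y).\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:restriction}
Let $\A$ be simplicial, and let $C$ be a face of the base region $B$ spanning the flat $X$.
The map
\[
\varphi:P_C(\A^X)\longrightarrow P_B(\A),\qquad F\longmapsto F\circ B,
\]
is an embedding of lattices.
\end{theorem}

\begin{proof}
The set $\Sep_B(\varphi(F))$ consists of the hyperplanes $H\notin\A_X$ such that $H\cap X$ separates $F$ from $C$.
Hence $\varphi$ is injective and order-preserving.
By Lemma~\ref{lem:localjoin} and its dual, it suffices to treat the join of two distinct upper covers of a region, and the meet of two distinct lower covers.
We handle both cases together.

Let $F_1$ and $F_2$ be distinct upper covers, or distinct lower covers, of a region $F$ of $\A^X$.
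Let $W_i\subset X$ be the wall between $F$ and $F_i$.
As $F$ is simplicial, $G=F\cap W_1\cap W_2$ is a face of codimension~$2$ in $X$.
Let $F'$ be the region of $\A^X$ opposite to $F$ around $G$.
It is separated from $F$ exactly by the hyperplanes of $\A^X$ that contain $G$.

Each of these hyperplanes avoids the open sector between $W_1$ and $W_2$ that contains the interior of $F$, and it also avoids the opposite sector.
So a region of $\A^X$ on the same side as $F$ of both $W_1$ and $W_2$ is on the same side as $F$ of all of them, and likewise for $F'$.
It follows that $F'=F_1\vee F_2$ in the case of upper covers, and $F'=F_1\wedge F_2$ in the case of lower covers.

Let $J$ be the join, respectively the meet, of $\varphi(F_1)$ and $\varphi(F_2)$, and set $R=\varphi(F')$.
We must show that $J=R$.
In $P_B(\A)$, the region $J$ lies between $R$ and each of $\varphi(F)$, $\varphi(F_1)$ and $\varphi(F_2)$.
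Thus, if one of these three regions is on the same side of a hyperplane $H$ as $R$, then so is $J$.
This applies in the following cases.
\begin{itemize}
\item If $H\not\supseteq G$ or $H\supseteq X$, then $\varphi(F)$ and $R$ are on the same side of $H$.
\item If $H\cap X=W_i$, then $\varphi(F_i)$ and $R$ are on the same side of $H$.
\end{itemize}

Every wall of $R$ falls under one of these cases.
Indeed, $R$ is a simplicial cone with faces $G\subset F'$, so exactly two of its walls contain $G$ without containing $X$.
These two walls cut out the two facets of $F'$ that contain $G$, and those facets span $W_1$ and $W_2$.
Hence no wall of $R$ separates $J$ from $R$, and $J=R$.
\end{proof}

\begin{corollary}
\label{cor:restriction}
Every restriction of a congruence normal simplicial arrangement is congruence normal.
\end{corollary}

\begin{proof}
Every region $C$ of $\A^X$ is a face of some region $B$ of $\A$.
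By Lemma~\ref{lem:bez} and Theorem~\ref{thm:day}, the lattice $P_B(\A)$ is congruence uniform, and so is its sublattice $P_C(\A^X)$.
\end{proof}

\begin{example}
The arrangement $\A(31,480)$ of \cite{CEL} is Gr\"unbaum's $\mathcal A(31,1)$.
It is the restriction of the Coxeter arrangement of type $H_4$ to a mirror, see for instance \cite{MS22}.
The weak order of $H_4$ is congruence uniform \cite{CLM04}, so $\A(31,480)$ is congruence normal.
\end{example}

\section{An identity for lattices of regions}
\label{sec:identity}

In Section~\ref{ssec:define}, we define the identity and show that it is nontrivial.
In Section~\ref{ssec:fibers}, we study the classical arrangements.
In Section~\ref{ssec:main}, we prove the main theorem.

\subsection{The identity}
\label{ssec:define}

Fix an identity $p=q$ as in Theorem~\ref{thm:sw}, and consider the terms
\[
s:=p\wedge q\qquad\text{and}\qquad t:=p\vee q .
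\]
We have $s\le t$ in every lattice, and $s=t$ in the weak order of every symmetric group.
For a variable $y$ that does not occur in $p$ or $q$, put
\[
\widehat y:=(y\wedge t)\vee s .
\]
The value of $\widehat y$ always lies in the interval $[s,t]$.
It equals that of $y$ whenever $y$ lies in this interval.

\begin{definition}
For $r\ge1$, the identity $(\mathrm E_r)$ is
\[
\widehat x\wedge\bigvee_{i=0}^{r}\widehat y_i\;=\;\bigvee_{i=0}^{r}\Big(\widehat x\wedge\bigvee_{j\ne i}\widehat y_j\Big),
\]
where $x,y_0,\dots,y_r$ are new variables.
\end{definition}

Thus a lattice satisfies $(\mathrm E_r)$ if and only if, for every assignment of the variables of $p$ and $q$, the interval $[s,t]$ is $r$-distributive.

\begin{lemma}
\label{lem:nontrivial}
The identity $(\mathrm E_r)$ is nontrivial.
\end{lemma}

\begin{proof}
Choose a lattice $L$ and an assignment under which $s$ and $t$ take distinct values $a<b$.
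Let $M$ be the lattice of subspaces of $\mathbb F_2^{\,r+1}$.
Form a poset $L'$ from the union of $L$ and $M$ by identifying the bottom of $M$ with $a$ and its top with $b$.
For $z\in L$ and $m\in M\setminus\{a,b\}$, we declare that $z\le m$ when $z\le a$, and that $m\le z$ when $b\le z$.

Joins within $L$ and within $M$ are unchanged in $L'$.
For $z$ and $m$ as above, the join is $m$ if $z\le a$, and it is $z\vee b$ otherwise.
Meets are described dually.
So $L'$ is a lattice with $L$ and $M$ as sublattices.
Under the same assignment, the interval $[s,t]$ of $L'$ contains $M$, so it is not $r$-distributive.
\end{proof}

\begin{lemma}
\label{lem:criterion}
A lattice $L$ satisfies $(\mathrm E_r)$ in each of the following cases.
\begin{enumerate}[label=\roman*)]
\item Every element of $L$ has at most $r$ lower covers.
\item There is a lattice homomorphism with distributive fibers from $L$ to the weak order of a symmetric group.
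\end{enumerate}
\end{lemma}

\begin{proof}
\emph{i)}
Let $w=y_0\vee\dots\vee y_r$ and $w_i=\bigvee_{j\ne i}y_j$.
Suppose that $w_i<w$ for all $i$, and choose $m_i$ with $w_i\le m_i\lessdot w$.
Since $w_i\vee w_j=w$ for $i\ne j$, the elements $m_0,\dots,m_r$ are distinct, which is impossible.
Hence $w_i=w$ for some $i$, and~\eqref{eq:huhn} follows.
So $L$ and all of its intervals are $r$-distributive.

\emph{ii)}
Under any assignment, $s$ and $t$ have the same image.
The interval $[s,t]$ is then a sublattice of a fiber, so it is distributive.
\end{proof}

\subsection{Distributive fibers in classical type}
\label{ssec:fibers}

Let $T_n:=\{(i,j)~:~1\le i\le j\le n\}$, ordered componentwise.
A point $\x\in\R^n$ with $x_1>\dots>x_n$ determines the order filter
\[
N(\x):=\{(i,j)\in T_n~:~x_i+x_j<0\}.
\]
The next lemma is the familiar description of threshold graphs.

\begin{lemma}
\label{lem:threshold}
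Every order filter $N$ of $T_n$ equals $N(\x)$ for some $\x$ with $x_1>\dots>x_n$ and with all sums $x_i+x_j$ nonzero.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear.
If $(1,n)\in N$, then $(i,n)\in N$ for every~$i$.
Realize the part of $N$ with indices in $\{1,\dots,n-1\}$, and take $x_n$ sufficiently negative.
If $(1,n)\notin N$, then $(1,j)\notin N$ for every~$j$.
Realize the part of $N$ with indices in $\{2,\dots,n\}$, and take $x_1$ sufficiently large.
\end{proof}

\begin{lemma}
\label{lem:fibers}
For every base region $B$, the lattice $P_B(\D_n^K)$ has a lattice homomorphism with distributive fibers to the weak order of the symmetric group on $n$ letters.
\end{lemma}

\begin{proof}
The arrangement is invariant under sign changes of the coordinates.
We may thus assume that the interior of $B$ contains a point with positive coordinates.
Then $B$ contains $(1,\dots,1)$.
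The ray through this vector is a face of $B$ spanning the flat $X=\{x_1=\dots=x_n\}$, and the localization at $X$ is the braid arrangement.
Lemma~\ref{lem:local} provides a homomorphism $\pi$ to the weak order.

Consider a fiber of $\pi$.
After relabeling the coordinates, and $K$ accordingly, it consists of the regions contained in the cone $x_1\ge\dots\ge x_n$.
The hyperplanes outside the braid arrangement are the hyperplanes $x_i+x_j=0$, indexed by the subposet
\[
T:=T_n\setminus\{(k,k)~:~k\notin K\}.
\]
All of the forms $x_i+x_j$ indexed by $T$ are positive on the interior of $B$.
Hence a region of the fiber is determined by the order filter $N(\x)\cap T$ of $T$, where $\x$ is an interior point of the region.
Moreover, the fiber is ordered by inclusion of these filters.

Every order filter of $T$ is the intersection of $T$ with the filter that it generates in $T_n$.
By Lemma~\ref{lem:threshold}, all order filters of $T$ occur.
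So the fiber is isomorphic to the lattice of order filters of $T$, which is distributive.
\end{proof}

\subsection{Simplicial arrangements satisfying the identity}
\label{ssec:main}

\begin{theorem}
\label{thm:identity}
Let $r\ge1$, and let $\A$ be a simplicial arrangement whose irreducible factors are each classical or of rank at most $r$.
For every base region $B$, the lattice $P_B(\A)$ satisfies the nontrivial identity $(\mathrm E_r)$.
\end{theorem}

\begin{proof}
The lattice of regions of a product is the product of the lattices of regions of the factors.
We may therefore assume that $\A$ is irreducible.

If $\A$ has rank at most $r$, then every region has at most $r$ facets, and Lemma~\ref{lem:criterion}~i) applies.
If $\A$ is a braid arrangement, then Lemma~\ref{lem:criterion}~ii) applies to the identity map.
If $\A=\D_n^K$, then it applies to the homomorphism of Lemma~\ref{lem:fibers}.
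The identity is nontrivial by Lemma~\ref{lem:nontrivial}.
\end{proof}

Theorem~\ref{thm:ch} now gives the following corollary.

\begin{corollary}
\label{cor:weyl}
The identity $(\mathrm E_8)$ holds in the weak order of every finite Coxeter group, in every lattice of regions of a finite Weyl groupoid, and in every lattice of regions of a simplicial arrangement of rank at most~$8$.
\end{corollary}

Combining this with Theorem~\ref{thm:day}~iii), we see that these lattices are far from exhausting the congruence uniform ones.

\begin{corollary}
\label{cor:forbidden}
There is a finite congruence uniform lattice that is not a quotient of a sublattice of any product of the lattices in Corollary~\ref{cor:weyl}.
\end{corollary}

\section{Polygonal lattices and semidistributivity}
\label{sec:polygonal}

A \defn{polygon} in a lattice is an interval whose Hasse diagram is a cycle.
Removing its bottom and top leaves two chains, called its \defn{sides}.
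For two elements on different sides, the meet is the bottom and the join is the top.
A lattice is \defn{polygonal} if $[u,v\vee w]$ is a polygon whenever $v$ and $w$ are distinct upper covers of $u$, and if the dual condition holds.

Let $L_3$ be the lattice on $\{0,a,b,c,d,e,1\}$ whose cover relations are
\[
0\lessdot a\lessdot d\lessdot1,\qquad 0\lessdot b\lessdot c\lessdot d,\qquad b\lessdot e\lessdot1 .
\]
It is polygonal and self-dual.
It satisfies neither semidistributive law, since $a\wedge c=a\wedge e=0$ while $a\wedge(c\vee e)=a$.

In Section~\ref{ssec:obstruction}, we show that $L_3$ is the only obstruction.
In Section~\ref{ssec:normal}, we apply this to congruence normality.
In Section~\ref{ssec:discuss}, we give examples and state questions.

\subsection{A single obstruction}
\label{ssec:obstruction}

\begin{theorem}
\label{thm:polygonal}
For a polygonal lattice $L$, the following are equivalent:
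\begin{enumerate}[label=\roman*)]
\item $L$ is meet-semidistributive,
\item $L$ is join-semidistributive,
\item $L$ has no sublattice isomorphic to $L_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of i) and ii) implies iii).
By duality, it remains to show that iii) implies i).
For a cover $u\lessdot v$, put
\[
U(u,v):=\{z\in L~:~z\ge u\text{ and }z\not\ge v\}.
\]
It is enough to prove that each of these sets has a greatest element.
Indeed, suppose that $x\wedge y=x\wedge z=u$ and $u\lessdot v\le x\wedge(y\vee z)$.
Then $y$ and $z$ lie in $U(u,v)$ while $y\vee z$ does not, so $U(u,v)$ has no greatest element.

We use downward induction on $u$.
If $v$ is the only upper cover of $u$, then $U(u,v)=\{u\}$.
Otherwise, let $w\ne v$ be an upper cover of $u$, and set $y=v\vee w$.
Let
\[
w=s_1\lessdot s_2\lessdot\dots\lessdot s_k
\]
be the side of the polygon $[u,y]$ that contains $w$, so that $s_k\lessdot y$.

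\emph{Claim.} If $i<k$, $z\ge s_i$ and $z\not\ge y$, then $z\vee s_{i+1}\not\ge y$.

Suppose on the contrary that $g:=z\vee s_{i+1}\ge y$.
Then $z\not\ge s_{i+1}$ and $z\ne s_i$.
Since $[s_i,y]$ is a chain, we get $z\wedge y=s_i$, and hence $z\not\le y$ and $g>y$.
The seven elements $u,v,s_i,s_{i+1},y,z,g$ are therefore distinct.
They satisfy
\[
\begin{array}{ll}
v\wedge s_i=v\wedge s_{i+1}=u, & v\vee s_i=v\vee s_{i+1}=y,\\[2pt]
z\wedge s_{i+1}=z\wedge y=s_i, & z\vee s_{i+1}=z\vee y=g,\\[2pt]
z\wedge v=z\wedge y\wedge v=u,\qquad & z\vee v=z\vee s_i\vee v=g,
\end{array}
\]
and all remaining pairs are comparable.
In the order listed, they play the roles of $0,a,b,c,d,e,1$ in a sublattice isomorphic to $L_3$.
This contradicts iii) and proves the claim.

For $z\ge w$, the conditions $z\ge v$ and $z\ge y$ are equivalent.
So the set $U_w:=\{z\in U(u,v)~:~z\ge w\}$ contains $U(s_k,y)$.
Applying the claim repeatedly, we see that $z\vee s_k\in U(s_k,y)$ for every $z\in U_w$.
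By induction, $U(s_k,y)$ has a greatest element $\kappa_w$, which is then the greatest element of~$U_w$.

Let $w'$ be an upper cover of $u$ distinct from $v$ and $w$.
The polygon $[u,w\vee w']$ has only two atoms, so $w\vee w'\not\ge v$.
Thus $w\vee w'\in U_w$, which gives $\kappa_w\ge w'$.
It follows that $\kappa_w\in U_{w'}$ and $\kappa_w\le\kappa_{w'}$.
By symmetry, $\kappa_w$ does not depend on $w$.
Every element of $U(u,v)$ other than $u$ lies in some $U_w$, so this common value is the greatest element of $U(u,v)$.
\end{proof}

\subsection{Congruence normality}
\label{ssec:normal}

The lattice $L_3$ is not congruence normal, as observed in \cite{CEL}.
We need the same statement for the lattices that contain it.

\begin{lemma}
\label{lem:L3}
A lattice with a sublattice isomorphic to $L_3$ is not congruence normal.
\end{lemma}

\begin{proof}
If a congruence identifies $b$ and $c$, then joining with $e$ and meeting with $d$ shows that it identifies $b$ and $d$.
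Dually, a congruence that identifies $c$ and $d$ also identifies $b$ and $d$.
Hence $\con(b,c)=\con(c,d)$.

Fix maximal chains in the intervals $[b,c]$ and $[c,d]$ of the ambient lattice.
The congruence $\con(b,c)$ is the join of the congruences generated by the covers of either chain.
Among the congruences generated by the covers of the two chains, choose a maximal one, $\theta$.
It is join-irreducible in a distributive lattice, so it lies below a congruence generated by a cover of each chain.
By maximality, there are covers
\[
b\le u\lessdot v\le c\le u'\lessdot v'\le d\qquad\text{with}\qquad\con(u,v)=\theta=\con(u',v').
\]

Let $j$ be minimal subject to $j\le v$ and $j\not\le u$.
Then $j$ is join-irreducible, $j\vee u=v$ and $j\wedge u=j_\bullet$, so $\con(j_\bullet,j)=\theta$.
Dually, an element $m$ that is maximal subject to $m\ge u'$ and $m\not\ge v'$ is meet-irreducible and satisfies $\con(m,m^\bullet)=\theta$.
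Since $j\le c\le m$, the lattice is not congruence normal.
\end{proof}

\begin{corollary}
\label{cor:polygonal}
A polygonal lattice is congruence normal if and only if it is congruence uniform.
\end{corollary}

\begin{proof}
A congruence normal polygonal lattice is semidistributive by Lemma~\ref{lem:L3} and Theorem~\ref{thm:polygonal}.
Now apply Theorem~\ref{thm:day}~i).
\end{proof}

\subsection{Observations and consequences}
\label{ssec:discuss}

Neither polygonality nor semidistributivity implies the other.
The lattice $L_3$ is polygonal and not semidistributive.
Conversely, replace one atom of the Boolean lattice of rank~$2$ by a copy of that Boolean lattice.
The result is congruence uniform, being obtained by interval doublings \cite{Day79}, but it is not polygonal.

In $L_3$, two polygons share two cover relations.
One might hope that forbidding such overlaps forces a polygonal lattice to be semidistributive.
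The following example shows that it does not.

\begin{example}
Double the interval $[b,d]$ of $L_3$.
The resulting lattice has three new elements $b',c',d'$ and the cover relations
\[
0\lessdot a\lessdot d,\quad 0\lessdot b\lessdot c\lessdot d,\quad b\lessdot b',\quad c\lessdot c',\quad d\lessdot d',\quad b'\lessdot c'\lessdot d'\lessdot1,\quad b'\lessdot e\lessdot1 .
\]
It is polygonal, with polygons $[0,d]$, $[b,c']$, $[c,d']$ and $[b',1]$, any two of which share at most one cover relation.
Yet $\{0,a,b,c,d,e,1\}$ is a sublattice isomorphic to $L_3$.
\end{example}

We close with three questions.

\begin{description}
\item[Question 1] Do the lattices of regions of all tight arrangements, in the sense of \cite{Rea16}, satisfy a common nontrivial identity?
\item[Question 2] Does every identity valid in the weak orders of type $A$ hold in those of type $D$?
\item[Question 3] The equational theory of the weak orders of type $A$ is decidable \cite{SW18}. Is the same true for the lattices of regions of finite Weyl groupoids?
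\end{description}

\end{document}
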